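\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\drops}[3]{#1\vartriangleright[#2\to#3]}
\newcommand{\adds}[3]{#1\blacktriangleright[#2\to#3]}
\newcommand{\step}{\twoheadrightarrow}
\newcommand{\dis}{\rightsquigarrow}
\newcommand{\conf}{\mathrel{\#}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\drop}{drop}

\title{Dynamic Causality through Bundles and Adders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a Dynamic Causality Event Structure, events may add and remove causal dependencies between other events. Arbach, Karcher, Peters, and Nestmann proved that these structures are strictly more expressive than Extended Bundle and Dual Event Structures, and incomparable with Event Structures for Resolvable Conflicts. We give a short, self-contained proof. We first write the bundle, shrinking, and growing models in one normal form, whose steps are described by a single monotone relation. We then check that this relation can be used unchanged as the enabling relation of a structure for resolvable conflicts, and that dynamic causality realizes it as well. These two checks give all the inclusions, and two small examples give incomparability and strictness. The encodings preserve concurrent steps and, where relevant, posets.
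\end{abstract}

\maketitle

\section{Introduction}

\noindent\textit{Motivation.}
An exception in a running process can waive one prerequisite of a task or impose another. Arbach, Karcher, Peters, and Nestmann \cite{AKPN18} model this by \emph{Dynamic Causality Event Structures} (DCESs). Their main result has two parts. DCESs are strictly more expressive than \emph{Extended Bundle} and \emph{Dual} Event Structures (EBESs and DESs), and they are incomparable with \emph{Event Structures for Resolvable Conflicts} (RCESs). The purpose of this paper is a simpler proof of that result.

\medskip\noindent\textit{Concurrency Model.}
An Event Structure (ES) consists of events, each occurring at most once, and of rules that say when they may occur. A \emph{bundle} asks that some event of a given set occur before its target. A \emph{dropper} deletes a causal dependency, and an \emph{adder} creates one. DCESs have both droppers and adders. \emph{Shrinking Causality} ESs (SESs) have only droppers, and \emph{Growing Causality} ESs (GESs) have only adders.

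\medskip\noindent\textit{Overview.}
The proof in \cite{AKPN18} treats the classes one pair at a time. The embedding of EBESs takes two auxiliary subclasses of DCESs and eight lemmata of Appendix~D there. DESs are first translated into SESs, which receive a second transition relation and are then translated into DCESs. SESs and GESs are embedded into RCESs by separate density arguments.

We replace these arguments by one observation: EBESs, DESs, SESs, and GESs all consist of \emph{bundles and adders}. Such a structure may step from $X$ to $Y$ when two conditions hold, and both conditions survive enlarging $X$ and shrinking $Y$. This monotonicity makes the structure an RCES (Lemma~\ref{lem:rces}). Replacing its bundles by droppers makes it a DCES (Lemma~\ref{lem:dces}). Eight inclusions thus follow from two short lemmata, and all eight are strict as soon as DCESs and RCESs are known to be incomparable.

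\medskip\noindent\textit{Example.}
A parcel is shipped after payment by card or by transfer. A customs notice makes shipping wait for a declaration, and a cancellation prevents it. This is one bundle and two adders:
\[
\{\mathit{card},\mathit{transfer}\}\mapsto\mathit{ship},\qquad
\adds{\mathit{notice}}{\mathit{declare}}{\mathit{ship}},\qquad
\adds{\mathit{cancel}}{\mathit{ship}}{\mathit{ship}}.
\]
The corresponding DCES keeps the adders. In place of the bundle it gives $\mathit{ship}$ a cause that can never occur, and it lets either payment drop this cause.

\medskip\noindent\textit{Related Work.}
The earlier proofs known to us are those of \cite{AKPN18} and of the technical report \cite{AKPN15}. The individual translations used below are due to these authors: droppers as bundles, bundles as droppers of an impossible event, and disabling as an added self-loop. So are the use of order sensitivity against RCESs, the idea of deducing strictness from incomparability, the argument of Lemma~\ref{lem:stable}, and the separations of \S\ref{sec:rest}. Our contribution is the common normal form and the single verification that it permits.

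Van Glabbeek and Plotkin \cite{GP04} introduced RCESs and related them to step transition relations; see also \cite[Lemma~3.3]{AKPN18}. Bundles and adders are special cases of the disabling-enabling relation of inhibitor ESs, which Baldan, Busi, Corradini, and Pinna \cite{BBCP04} used to generalize prime, asymmetric, and bundle ESs. Pinna \cite{Pinna20} translates DCESs, RCESs, and other models into context-dependent ESs, and the ternary conflict of \S\ref{sec:incomp} is a standard example that appears there too. His model lies above the classes being compared. The normal form used here lies below both DCESs and RCESs, which is why it yields embeddings into them.

\medskip\noindent\textit{Structure.}
In \S\ref{sec:pre} we recall the models, and in \S\ref{sec:sem} the ways of comparing them. In \S\ref{sec:nf} we introduce the normal form. In \S\ref{sec:dyn} we prove the main result, which consists of Theorems~\ref{thm:incomp} and~\ref{thm:main}. In \S\ref{sec:sg}, on which the main result does not depend, we recover the comparisons among the smaller classes. Figure~\ref{fig:landscape} shows the outcome. No proof relies on a result of \cite{AKPN18}.

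\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth]
\node (ebes) at (0,1) {Extended Bundle};
\node (des) at (0,0) {Dual $=$ Shrinking};
\node (ges) at (0,-1) {Growing};
\node (nf) at (4.8,0) {\textbf{Bundles and adders}};
\node (dces) at (9.8,0.7) {Dynamic Causality};
\node (rces) at (9.8,-0.7) {Resolvable Conflict};
\draw[->] (ebes.east) -- (nf.north west);
\draw[->] (des.east) -- (nf.west);
\draw[->] (ges.east) -- (nf.south west);
\draw[->,very thick] (nf.east) -- (dces.west);
\draw[->,very thick] (nf.east) -- (rces.west);
\end{tikzpicture}
\caption{Arrows point to the more expressive class. The thin arrows are Lemma~\ref{lem:nf}, and the thick ones are Lemmata~\ref{lem:rces} and~\ref{lem:dces}. Classes in the same column are incomparable.}
\label{fig:landscape}
\end{figure}

\section{Technical Preliminaries}\label{sec:pre}

The set $E$ of events may be infinite. We write $\subset$ for proper inclusion. In every model, $X\step Y$ denotes a \emph{step}: after the events of $X$, those of $Y\setminus X$ occur concurrently.

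\subsection{Extended Bundle and Dual Event Structures}

A \emph{conflict relation} $\#$ is an irreflexive symmetric relation on $E$. A \emph{bundle relation} is a relation ${\mapsto}\subseteq 2^E\times E$, and $B$ is a \emph{bundle of $e$} if $B\mapsto e$.

\begin{defi}[\cite{Langerak92,LBK97}]\label{def:bundle}
An \emph{EBES} $(E,\dis,\mapsto)$ consists of a bundle relation and an irreflexive relation $\dis$ on $E$, where $e\dis a$ is read ``$a$ disables $e$''. It must be \emph{stable}: distinct members of a bundle disable each other. A \emph{DES} $(E,\#,\mapsto)$ consists of a bundle relation and a conflict relation, which serves as its disabling relation. A stable DES is a \emph{Bundle ES} (BES).

A \emph{trace} of such a structure is a finite sequence of distinct events in which every event is preceded by a member of each of its bundles, and by no event that disables it. A \emph{configuration} is the set of events of a trace.
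\end{defi}

We also equip these structures with steps. We put $X\step Y$ if $X\subset Y$ and, for each $e\in Y\setminus X$, every bundle of $e$ meets $X$ and no event of $Y$ disables $e$. The traces are then exactly the sequences of one-event steps from $\emptyset$.

\subsection{Event Structures for Resolvable Conflicts}

\begin{defi}[\cite{GP04}]\label{def:rces}
An \emph{RCES} $(E,\vdash)$ is given by any relation $\vdash$ between subsets of $E$. It has the step $X\step Y$ if $X\subset Y$ and for every $Z\subseteq Y$ there is a $W\subseteq X$ with $W\vdash Z$.
\end{defi}

\subsection{Dynamic, Shrinking, and Growing Causality}

We write $\drops{d}{c}{e}$ if $d$ drops the pair $(c,e)$, and $\adds{a}{c}{e}$ if $a$ adds it. For $S\subseteq E$, let $\drop(S)$ and $\add(S)$ be the sets of pairs dropped and added by members of $S$.

\begin{defi}[\cite{AKPN18}]\label{def:dces}
A \emph{DCES} $(E,\to,\vartriangleright,\blacktriangleright)$ consists of a set ${\to}\subseteq E^2$ of \emph{initial} pairs and of two relations ${\vartriangleright},{\blacktriangleright}\subseteq E^3$ such that
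\begin{enumerate}
\item[(a)] an event that adds or drops $(c,e)$ differs from $c$ and $e$;
\item[(b)] no event both adds and drops the same pair;\footnote{Condition~(5) of \cite[Definition~6.1]{AKPN18} is printed with two different modifiers. The explanation and the order-sensitive example that follow it show that a single modifier is meant.}
\item[(c)] every pair in $\drop(E)\setminus\add(E)$ is initial, and no pair in $\add(E)\setminus\drop(E)$ is.
\end{enumerate}
A \emph{state} is a pair $(X,R)$ with $X\subseteq E$ and $R\subseteq E^2$, and the first state is $(\emptyset,\to)$. For $X\subset Y$ and $S=Y\setminus X$, there is a step from $(X,R)$ to $\bigl(Y,(R\setminus\drop(S))\cup\add(S)\bigr)$ if
\begin{enumerate}
\item[(D1)] $c\in X$ whenever $e\in S$ and $(c,e)\in R\cup\add(S)$, and
\item[(D2)] $c\in X$ or $e\in X$ whenever $(c,e)\in\add(S)\cap\drop(S)$.
\end{enumerate}
\end{defi}

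Here (D1) combines Conditions (2) and (5) of \cite[Definition~6.2]{AKPN18}. Call $c$ an \emph{$R$-cause} of $e$ if $(c,e)\in R$. By (a) and (b), a single event $e\notin X$ can occur in the state $(X,R)$ exactly when all its $R$-causes lie in $X$.

\begin{defi}[\cite{AKPN18}]\label{def:sg}
An \emph{SES} $(E,\#,\to,\vartriangleright)$ has a conflict relation, no adders, and satisfies (a) and (c). A set $U$ \emph{supports} $e$ if $c\in U$ whenever $(c,e)\in{\to}\setminus\drop(U)$. There is a step $X\step Y$ if $X\subset Y$, the set $Y$ is conflict-free, and $X$ supports every $e\in Y\setminus X$.

A \emph{GES} $(E,\to,\blacktriangleright)$ has no droppers and satisfies (a) and (c). There is a step $X\step Y$ if $X\subset Y$ and $c\in X$ whenever $e\in Y\setminus X$ and $(c,e)\in{\to}\cup\add(Y)$.
\end{defi}

\section{Semantics of Event Structures}\label{sec:sem}

\subsection{Runs}

A \emph{run} is a chain $\emptyset=X_0\subset\dots\subset X_n$ of finite sets produced by successive steps. In a DCES the chain determines the accompanying relations $R$. The last set of a run is a \emph{configuration}, and a run that adds one event at a time is a \emph{trace}, written as a word.

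For DCESs, having the same runs is the transition sequence equivalence of \cite[Definition~6.3]{AKPN18}. For RCESs, SESs, and GESs it means having the same reachable transition graph. It always implies having the same traces and the same configurations. We prove all inclusions for runs, and all non-inclusions already for traces or configurations. As in \cite{AKPN18}, equivalent structures may differ in events that never occur.

\subsection{Posets}\label{sec:posets}

For EBESs and DESs, the encodings of \cite{AKPN18} also preserve partial orders, so ours must do the same.

On a configuration $C$ of an EBES, put $e\prec e'$ if $e\dis e'$ or $e$ belongs to a bundle of $e'$. The \emph{poset} of $C$ is the reflexive transitive closure $\le_C$ of $\prec$ on $C$. A DCES that encodes an EBES is ordered in the same way \cite[Definition~D.6]{AKPN18}, starting from
\begin{equation}\label{eq:prec}
e\prec e'\quad\text{iff}\quad e\to e',\ \text{ or }\ \adds{e'}{e}{e},\ \text{ or }\ \drops{e}{c}{e'}\text{ for some }c.
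\end{equation}
The following known fact shows that $\le_C$ is the true order of precedence in any structure that has the traces of the EBES.

\begin{lem}[\cite{Langerak92}]\label{lem:linear}
For a configuration $C$ of an EBES, $\le_C$ is a partial order, and $e\le_C e'$ holds iff $e$ occurs no later than $e'$ in every trace with event set $C$.
\end{lem}

\begin{proof}
By stability, $C$ contains at most one member of any bundle. So each bundle of an event $e'\in C$ has exactly one member in $C$, and this member is not $e'$. Hence an enumeration of $C$ is a trace iff it respects $\prec$. Since such a trace exists, $\le_C$ is a partial order. Like every finite partial order, it is the intersection of its linear extensions.
\end{proof}

In a DES, say that $U$ \emph{supports} $e$ if it meets every bundle of $e$. In an SES, or in a DCES that encodes a DES, support is as in Definition~\ref{def:sg}. The \emph{early cause} of $e_i$ in a trace $e_1\cdots e_n$ is the set $U\subseteq\{e_1,\dots,e_{i-1}\}$ that supports $e_i$ and minimizes $\sum_{e_j\in U}2^j$. The \emph{poset} of the trace is generated by placing each event above the members of its early cause \cite{LBK97,AKPN18}.\footnote{For SESs we count the droppers in $U$, as do the proofs of Theorems 4.9 and 4.12 and Appendix~B of \cite{AKPN18}. Definition~4.2(2) there is printed with the droppers in the whole prefix.} These posets therefore depend only on the traces and on which sets of earlier events support each event.

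\section{Bundles and Adders}\label{sec:nf}

\begin{defi}\label{def:nf}
A \emph{normal form} $\nu=(E,\mapsto,\blacktriangleright)$ consists of a bundle relation and a relation ${\blacktriangleright}\subseteq E^3$ such that $\adds{a}{c}{e}$ implies $a\notin\{c,e\}$. For arbitrary $X,Y\subseteq E$, write $X\vdash_\nu Y$ if, for every $e\in Y\setminus X$,
\begin{enumerate}
\item[(B)] every bundle of $e$ meets $X$, and
\item[(A)] $c\in X$ whenever $(c,e)\in\add(Y)$.
\end{enumerate}
There is a step $X\step Y$ if $X\subset Y$ and $X\vdash_\nu Y$.
\end{defi}

Enlarging $X$ or shrinking $Y$ leaves fewer events to test and makes each test easier. Thus
\begin{equation}\label{eq:mono}
X\vdash_\nu Y,\quad X\subseteq X',\quad Y'\subseteq Y\qquad\text{imply}\qquad X'\vdash_\nu Y'.
\end{equation}

\begin{lem}\label{lem:nf}
Every EBES, DES, SES, and GES has the same runs as the normal form given by the following table.
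\begin{center}
\renewcommand{\arraystretch}{1.25}
\upshape
\begin{tabular}{l|l|l}
 & bundles of $e$ & adders\\ \hline
EBES & unchanged & $\adds{a}{e}{e}$ for each $e\dis a$\\
DES & unchanged & $\adds{a}{e}{e}$ for each $e\conf a$\\
SES & $\{c\}\cup\{d\mid\drops{d}{c}{e}\}$ for each $c\to e$ & $\adds{a}{e}{e}$ for each $e\conf a$\\
GES & $\{c\}$ for each $c\to e$ & unchanged
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
Let $e\in Y\setminus X$. Since $e\notin X$, Condition (A) for an adder $\adds{a}{e}{e}$ says that $a\notin Y$. This gives the first two rows.

In the third row, $X$ meets the bundle for $c\to e$ iff $c\in X$ or $(c,e)\in\drop(X)$, so (B) says that $X$ supports $e$. Condition (A) says that no event of $Y\setminus X$ is in conflict with an event of $Y$. By induction along the run $X$ is conflict-free, so this means that $Y$ is conflict-free.

In the last row, (B) accounts for the pairs in $\to$, and (A) for those in $\add(Y)$.
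\end{proof}

By \eqref{eq:mono}, every step in a run of a normal form splits into one-event steps. So for EBESs and DESs, the configurations of \S\ref{sec:sem} are those of Definition~\ref{def:bundle}.

\section{Dynamic Causality}\label{sec:dyn}

\subsection{Normal Forms versus RCESs and DCESs}

The embedding into RCESs needs no construction.

\begin{lem}\label{lem:rces}
A normal form $\nu$ has the same steps as the RCES $(E,\vdash_\nu)$.
\end{lem}

\begin{proof}
Let $X\subset Y$. If $X\vdash_\nu Y$, then $X\vdash_\nu Z$ for all $Z\subseteq Y$ by \eqref{eq:mono}, so the RCES has the step $X\step Y$. If the RCES has this step, then $W\vdash_\nu Y$ for some $W\subseteq X$, and \eqref{eq:mono} gives $X\vdash_\nu Y$.
\end{proof}

For DCESs we use the impossible events of \cite[Definitions 4.10 and D.10]{AKPN18}.

\begin{defi}\label{def:lock}
Let $\nu=(E,\mapsto,\blacktriangleright)$ be a normal form. The structure $\Delta(\nu)$ has the events and the adders of $\nu$. In addition, for each bundle $B\mapsto e$ it has a fresh event $\ell$, called the \emph{lock} of $B\mapsto e$, with
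\[
\ell\to\ell,\qquad \ell\to e,\qquad\text{and}\qquad \drops{d}{\ell}{e}\ \text{ for all } d\in B\setminus\{e\}.
\]
\end{defi}

For this lock and any $U\subseteq E\setminus\{e\}$, we have
\begin{equation}\label{eq:lock}
(\ell,e)\in\drop(U)\quad\text{iff}\quad B\text{ meets }U.
\end{equation}

\begin{lem}\label{lem:dces}
$\Delta(\nu)$ is a DCES with the same runs as $\nu$.
\end{lem}

\begin{proof}
Condition (a) holds by construction. Every dropped pair is initial and no added pair is, since initial pairs begin with a lock. Hence (b) and (c) hold, (D2) is vacuous, and any run ending in $X$ leads to the relation $R=({\to}\setminus\drop(X))\cup\add(X)$.

By induction on the length of the run, it suffices to compare the steps from such a state with $X\subseteq E$. Let $X\subset Y$ and $S=Y\setminus X$. Condition (D1) concerns the pairs in
\[
R\cup\add(S)=({\to}\setminus\drop(X))\cup\add(Y),
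\]
and these are of three kinds. The loops $(\ell,\ell)$ are never dropped, so for them (D1) says that $S$ contains no lock, that is, $Y\subseteq E$. For the pairs $(\ell,e)$ with $e\in S\cap E$, it says that they all lie in $\drop(X)$, because $\ell\notin X$. By \eqref{eq:lock} this is (B). For the pairs in $\add(Y)$, it is (A).
\end{proof}

\subsection{DCESs versus RCESs}\label{sec:incomp}

An RCES does not remember the order of past events. Let $\Delta_0$ be the DCES on $\{a,c,d,e\}$ given by
\[
c\to e,\qquad \drops{d}{c}{e},\qquad \adds{a}{c}{e}.
\]

\begin{lem}\label{lem:order}
No RCES has the traces of $\Delta_0$.
\end{lem}

\begin{proof}
In $\Delta_0$, the words $ade$ and $da$ are traces and $dae$ is not. In an RCES, the trace $ade$ provides the step $\{a,d\}\step\{a,d,e\}$, which extends $da$ to $dae$.
\end{proof}

A DCES cannot let two events jointly block a third when neither does so alone. Let $\rho_0$ be the \emph{ternary conflict}: the RCES on $\{a,b,c\}$ with $W\vdash Z$ iff $|Z|\le2$. Its traces are the words of at most two distinct events.

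\begin{lem}\label{lem:ternary}
No DCES has the traces of $\rho_0$.
\end{lem}

\begin{proof}
Take a DCES with the traces $ab$, $ac$, and $bc$, and let $R_w$ be its relation after the trace $w$. Then
\[
R_{ab}\subseteq R_a\cup\add(\{b\})\subseteq R_a\cup R_b.
\]
Since $ac$ and $bc$ are traces, all $R_a$-causes and all $R_b$-causes of $c$ lie in $\{a,b\}$. So $abc$ is a trace as well.
\end{proof}

\begin{thm}\label{thm:incomp}
Neither of the classes of DCESs and of RCESs contains the other, even if only traces are compared.
\end{thm}

\begin{proof}
Combine Lemmata~\ref{lem:order} and~\ref{lem:ternary}.
\end{proof}

\subsection{DCESs versus EBESs, DESs, SESs, and GESs}

For a structure $\mu$ in one of these four classes, let $\Delta(\mu)$ be the DCES obtained from its normal form. Its posets can be read off from the construction.

\begin{lem}\label{lem:posets}
If $\mu$ is an EBES or a DES, then $\mu$ and $\Delta(\mu)$ have the same posets.
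\end{lem}

\begin{proof}
By Lemmata~\ref{lem:nf} and~\ref{lem:dces}, they have the same traces and configurations.

Let $\mu$ be an EBES and let $e\neq e'$ be events of $\mu$. The first alternative in \eqref{eq:prec} never holds, the second means $e\dis e'$, and the third means that $e$ belongs to a bundle of $e'$. So the two orders have the same generators.

Let $\mu$ be a DES. A set $U\subseteq E\setminus\{e\}$ contains no lock, so it supports $e$ in $\Delta(\mu)$ iff it drops every initial pair $(\ell,e)$. By \eqref{eq:lock}, this holds iff $U$ supports $e$ in $\mu$.
\end{proof}

For EBESs, strictness is visible even in the configurations.

\begin{lem}\label{lem:stable}
Let $c,d,e$ be distinct. If $\{c,e\}$, $\{d,e\}$, and $\{c,d\}$ are configurations of an EBES, then so is $\{e\}$.
\end{lem}

\begin{proof}
A bundle of $e$ would contain both $c$ and $d$. By stability, $\{c,d\}$ would then not be a configuration. So $e$ has no bundle.
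\end{proof}

\begin{thm}\label{thm:main}
Each of the classes of EBESs, DESs, SESs, and GESs is strictly less expressive than DCESs and strictly less expressive than RCESs. More precisely, let $\mu$ belong to one of the four classes.
\begin{enumerate}
\item Some RCES and the DCES $\Delta(\mu)$ have the same runs as $\mu$. If $\mu$ is an EBES or a DES, then $\Delta(\mu)$ also has the same posets.
\item The traces of $\mu$ differ from those of the DCES $\Delta_0$ and from those of the RCES $\rho_0$. If $\mu$ is an EBES, then its configurations also differ from those of $\Delta_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) collects Lemmata~\ref{lem:nf}, \ref{lem:rces}, \ref{lem:dces}, and~\ref{lem:posets}. By (1), the traces of $\mu$ are those of an RCES and those of a DCES, so Lemmata~\ref{lem:order} and~\ref{lem:ternary} give the first claim of (2). Finally, $\Delta_0$ has the traces $ce$, $de$, and $cd$ but not the configuration $\{e\}$, so Lemma~\ref{lem:stable} gives the second claim.
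\end{proof}

Theorems~\ref{thm:incomp} and~\ref{thm:main} contain Theorems 6.5, 6.8, and 6.10 of \cite{AKPN18}, as well as Theorems 4.20 and 5.14 there.

\section{Shrinking and Growing Causality}\label{sec:sg}

It remains to justify the left column of Figure~\ref{fig:landscape}.

\subsection{SESs versus DESs}

\begin{thm}\label{thm:sesdes}
Every SES has the runs and posets of some DES, and conversely.
\end{thm}

\begin{proof}
Given an SES, keep its conflicts and take the bundles of Lemma~\ref{lem:nf}. The resulting DES has the same normal form, hence the same runs. The proof of that lemma shows that it has the same supports, hence the same posets.

Given a DES $\delta$, form an SES from the conflicts of $\delta$ and the events, initial pairs, and droppers of $\Delta(\delta)$. A lock is supported only by sets that contain it, so it never occurs. By \eqref{eq:lock}, a set $U\subseteq E\setminus\{e\}$ supports $e\in E$ in this SES iff it does so in $\delta$. As the conflicts agree too, so do the runs and the posets.
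\end{proof}

\subsection{GESs versus SESs and EBESs}\label{sec:rest}

\begin{lem}\label{lem:closure}
Let $a,b,e$ be distinct events.
\begin{enumerate}
\item If $b$ and $ab$ are traces of a DES, then so is $ba$.
\item If $\{a,e\}$ and $\{b,e\}$ are configurations of a GES, then so is $\{e\}$.
\item If $a$, $e$, and $bae$ are traces of an EBES, then so is $ae$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the events $a$ and $b$ have no bundles and are not in conflict. In (2), an initial cause of $e$ would lie in $\{a\}\cap\{b\}$, so there is none. In (3), the event $e$ has no bundle and is not disabled by $a$.
\end{proof}

\begin{thm}\label{thm:rest}
The classes of EBESs, SESs, and GESs are pairwise incomparable, and so are the classes of BESs and GESs.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:sesdes}, we may replace SESs by DESs. Each structure below has only the rules listed. The EBES with $a\dis b$ and the GES with $\adds{b}{a}{a}$ violate (1), so no DES matches them. The BES with $a\conf b$ and $\{a,b\}\mapsto e$, which is both an EBES and a DES, violates (2), so no GES matches it. The GES with $\adds{a}{b}{e}$ violates (3), and the DES with $\{c,d\}\mapsto e$ violates Lemma~\ref{lem:stable}, so no EBES, and hence no BES, matches either of them.
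\end{proof}

Prime ESs can be viewed as the BESs whose bundles have the form $\{c\}\mapsto e$ with $c\ne e$. By the table in Lemma~\ref{lem:nf}, such a BES has the normal form of a GES. The GES with $\adds{b}{a}{a}$ shows that this inclusion is strict too.

\section{Conclusions}

Disjunctive causality and shrinking causality are both expressed by bundles. Conflict, disabling, and growing causality are all expressed by adders. Once the four smaller models are written in these terms, the monotonicity \eqref{eq:mono} embeds them into RCESs and one inspection of (D1) embeds them into DCESs. The argument needs no alternative transition relations and no separate simulation proof for each class.

The two counterexamples exhibit two things that the normal form lacks. A DCES can remember the order in which an adder and a dropper of the same pair occurred. An RCES can let two events jointly block a third that neither of them blocks alone.

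\begin{thebibliography}{9}

\bibitem{AKPN15}
Y.~Arbach, D.~Karcher, K.~Peters, and U.~Nestmann.
Dynamic causality in event structures (technical report).
arXiv:1504.00512, 2015. Companion to the paper in \emph{FORTE 2015}, LNCS 9039, pages 83--97.

\bibitem{AKPN18}
Y.~Arbach, D.~S. Karcher, K.~Peters, and U.~Nestmann.
Dynamic causality in event structures.
\emph{Logical Methods in Computer Science}, 14(1:17):1--38, 2018. arXiv:1801.02857.

\bibitem{BBCP04}
P.~Baldan, N.~Busi, A.~Corradini, and G.~M. Pinna.
Domain and event structure semantics for Petri nets with read and inhibitor arcs.
\emph{Theoretical Computer Science}, 323:129--189, 2004.

\bibitem{GP04}
R.~J. van Glabbeek and G.~D. Plotkin.
Event structures for resolvable conflict.
In \emph{MFCS 2004}, LNCS 3153, pages 550--561. Springer, 2004.

\bibitem{Langerak92}
R.~Langerak.
\emph{Transformations and Semantics for LOTOS}.
PhD thesis, University of Twente, 1992.

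\bibitem{LBK97}
R.~Langerak, E.~Brinksma, and J.-P. Katoen.
Causal ambiguity and partial orders in event structures.
In \emph{CONCUR 1997}, LNCS 1243, pages 317--331. Springer, 1997.

\bibitem{Pinna20}
G.~M. Pinna.
Representing dependencies in event structures.
\emph{Logical Methods in Computer Science}, 16(2):3:1--3:25, 2020. arXiv:1910.02521.

\end{thebibliography}

\end{document}
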